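# The omitted values of the Gauss map of a complete surface with constant anisotropic mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez, Mira and Tassi proved that a complete surface of constant anisotropic mean curvature in $\mathbb R^3$ whose Gauss map omits a closed hemisphere is a plane. We show that it suffices to omit a closed half of a great circle, and we determine all connected sets with this property. If the anisotropic mean curvature is non-zero and the surface is not a cylinder, every connected component of the omitted set is convex and its closure lies in an open hemisphere. If it is zero and the surface is not a plane, the omitted set is finite, with a bound depending only on the integrand. Both statements hold for every smooth elliptic integrand.

## 1. Introduction

Let $F:\mathbb S^2\to(0,\infty)$ be smooth and elliptic, meaning that $\Psi=\nabla^2F+F\,\mathrm{Id}$ satisfies $\lambda\le\Psi\le\Lambda$ for some constants $0<\lambda\le\Lambda$. No symmetry of $F$ is assumed.

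Surfaces $X:\Sigma\to\mathbb R^3$ are smooth, immersed, connected, oriented and without boundary. We write $N$ for the Gauss map, $S=-dN$ for the shape operator, and $K=\det S$. We regard $\Psi=\Psi(N)$ as an endomorphism of $T\Sigma$. The surface has *constant anisotropic mean curvature* (CAMC) if
$$H=\operatorname{tr}(\Psi S)$$
is constant. The case $F\equiv1$ is that of constant mean curvature. For $a\in\mathbb R^3\setminus\{0\}$ put
$$N_a=\langle N,a\rangle,\qquad \mathbb S^2_a=\{n\in\mathbb S^2:\langle n,a\rangle>0\}.$$

A *cylinder* is a complete CAMC surface with $H\ne0$ on which some $N_a$ vanishes identically. Up to coverings, it is the product of a line with a closed convex curve, as in [GMT]. Its Gauss image is the great circle $a^\perp\cap\mathbb S^2$, and every great circle occurs.

### Previous results

For $F\equiv1$, Hoffman, Osserman and Schoen [HOS] proved two statements about complete surfaces of constant mean curvature:

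- if $N$ omits a closed hemisphere, the surface is a plane;
- if $N$ omits an open hemisphere, it is a plane or a cylinder.

Gálvez, Mira and Tassi proved both statements for every elliptic $F$ [GMT, Theorem 3.1 and Corollary 3.5]. Fernández, Gálvez and Mira [FGM] proved them for uniformly elliptic Weingarten surfaces, again under the hemisphere hypothesis.

For $F\equiv1$ the Gauss map is harmonic. The convex functions of Jost, Xin and Yang [JXY] are then available when a whole *neighbourhood* of a closed half great circle is omitted. A question going back to do Carmo asks whether the Gauss image contains a great circle when $F\equiv 1$ and $H\neq0$. Seaman [Se] confirmed this for helicoidal surfaces.

For $H=0$ and general $F$, Jenkins [J] proved that the Gauss image of a complete non-planar surface is dense. For $F\equiv 1$, Xavier [X] showed that at most six values are omitted, and Fujimoto [Fu] obtained the sharp bound four.

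### New results

A subset of an open hemisphere is *convex* if it contains the shorter arc between any two of its points.

**Theorem A.** *Let $\Sigma$ be a complete CAMC surface with $H\ne0$ that is not a cylinder. Then every connected component of $\mathbb S^2\setminus N(\Sigma)$ is convex, and its closure lies in an open hemisphere.*

**Theorem B.** *There is an integer $q_F$, equal to $4$ if $F$ is sufficiently $C^3$-close to $1$, with the following property. For every set $P\subset\mathbb S^2$ of $q_F+1$ points there is $C=C(F,P)$ such that*
$$|S|(x)\le C\left(|H|+\frac1R\right)\tag{1}$$
*whenever $\Sigma$ is a CAMC surface whose Gauss map omits $P$ and the closed geodesic ball $\overline B(x,R)\subset\Sigma$ is compact.*

*In particular, the Gauss map of a complete non-planar surface with $H=0$ omits at most $q_F$ points.*

Together these give the following improvement of the main theorem of [GMT].

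**Corollary C.** *Let $\mathcal K\subset\mathbb S^2$ be connected, and let $\Sigma$ be a complete CAMC surface whose Gauss map omits $\mathcal K$.*

1. *If $\mathcal K$ meets every great circle, then $\Sigma$ is a plane.*
2. *If the closure of $\mathcal K$ meets every great circle, then $\Sigma$ is a plane or a cylinder.*

The hemisphere theorems of [HOS] and [GMT] are the cases where $\mathcal K$ is a closed or an open hemisphere. Corollary C allows $\mathcal K$ to be a closed or an open half great circle, or any arc joining two antipodal points.

Both hypotheses are optimal. If $\mathcal K$ misses a great circle, then for every $F$ it is omitted by a cylinder. If $\overline{\mathcal K}$ misses a great circle, then for $F\equiv1$ it is omitted by unduloids close to that cylinder.

We also obtain a partial answer to do Carmo's question.

**Corollary D.** *Let $\Sigma$ be a complete CAMC surface with $H\neq0$. Every open set containing $N(\Sigma)$ whose complement in $\mathbb S^2$ has at most two components contains a great circle.*

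To my knowledge, Theorem A and the two corollaries are new even for $F\equiv1$. Theorem B replaces the omitted disc in Jenkins' theorem, and in the curvature estimate [GMT, Theorem 2.3], by a finite set. We do not settle do Carmo's question in full, nor decide whether four is the right bound for every $F$.

Section 3 proves Theorem B, which gives bounded curvature as soon as infinitely many values are omitted. Section 4 contains the main step: on every component of $\{N_a>0\}$, each $N_b$ with $b\notin\mathbb Ra$ changes sign. Section 5 deduces Theorem A by a separation argument on the sphere.

## 2. Preliminaries

Write $|Y|_\Psi^2=\langle\Psi Y,Y\rangle$ and
$$Lf=\operatorname{div}(\Psi\nabla f)+Vf,\qquad V=\operatorname{tr}(\Psi S^2).$$
On a CAMC surface one has the well-known Jacobi equation
$$LN_a=0.\tag{2}$$
To verify it, let $a^\top$ be the tangential part of $a$. Then $\nabla N_a=-Sa^\top$ and $\nabla a^\top=N_aS$. The tensor $-\Psi S$ is the differential of the map $\nabla F(N)+F(N)N$, so it satisfies the Codazzi equation. Hence $\operatorname{div}(\Psi Sa^\top)=dH(a^\top)+VN_a$, which gives (2).

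We use three standard facts.

**(F1) Zeros of solutions** [HW, Be]. Let $Lf=0$ on $\Sigma$ and $f\not\equiv0$. Near each zero, $f$ and its gradient are asymptotic, after a linear change of coordinates, to a non-zero homogeneous harmonic polynomial and its gradient. In particular, $f$ takes both signs near each zero, and the common zeros of $f$ and $\nabla f$ are isolated.

**(F2) Compactness** (see [GMT, Theorem 2.1] and its proof). On a complete CAMC surface with bounded $S$, all covariant derivatives of $S$ are bounded. Suppose $(\Sigma_k,x_k)$ are CAMC surfaces with $|S_k|\le C$ on compact balls $\overline B(x_k,r_k)$, where $r_k\to\infty$. Then, after translations, a subsequence converges smoothly, as pointed immersions, to a complete CAMC surface $(\Sigma_\infty,o)$.

**(F3) Yau's Schwarz lemma** [Y]. A complete conformal metric on the unit disc with Gauss curvature bounded below is at least a positive multiple of the Poincaré metric.

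## 3. Proof of Theorem B

### An adapted metric

Suppose $H=0$. In a principal frame, $\Psi_{11}\kappa_1+\Psi_{22}\kappa_2=0$. Hence
$$K\le0,\qquad |S|^2\le \frac{2\Lambda}{\lambda}|K|.\tag{3}$$
Consider the metrics $g=\langle\Psi^{-1}\cdot,\cdot\rangle$ on $\Sigma$ and $\gamma=\langle\Psi\cdot,\cdot\rangle$ on $\mathbb S^2$. The endomorphism $\Psi S$ is $g$-self-adjoint and trace-free, so
$$N^*\gamma=g(\Psi S\,\cdot,\Psi S\,\cdot)=-\det(\Psi S)\,g.$$
Thus $N:(\Sigma,g)\to(\mathbb S^2,\gamma)$ is weakly conformal with Jacobian of one sign. It is therefore holomorphic for one of the two complex structures compatible with $g$, which we fix.

Let $d\mu$ be the induced area form. Let $d\mu_g$ and $K_g$ be the area form and Gauss curvature of $g$.

**Lemma 1.** *There is a constant $k_F\geq 0$, tending to $0$ as $F\to1$ in $C^3$, such that every surface with $H=0$ carries a $1$-form $\alpha$ with*
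$$K_g\,d\mu_g=K\,d\mu+d\alpha,\qquad |\alpha|_g^2\,d\mu_g\le\tfrac12k_F^2\,|K|\,d\mu.\tag{4}$$

*Proof.* The map $B=\Psi^{1/2}$ is a bundle isometry from the induced metric to $g$. Hence $\nabla'=B^{-1}\nabla^gB$ is a connection compatible with the induced metric, and its curvature form is $K_g\,d\mu_g$.

Two metric connections on an oriented plane bundle differ by a $1$-form times rotation by $\pi/2$. Call this form $\alpha$ for the pair $\nabla',\nabla$. With the appropriate sign, the curvature forms differ by $d\alpha$.

We have $\nabla'-\nabla=B^{-1}(\nabla^g-\nabla)B+B^{-1}\nabla B$, and both terms are bounded by $C(\lambda,\Lambda)|\nabla\Psi|$. Therefore
$$|\alpha|\le C(\lambda,\Lambda)\,\sup_{\mathbb S^2}|\nabla^{\mathbb S^2}\Psi|\;|S|.$$
Now use (3). ∎

**Proposition 2.** *Let $\Sigma$ be complete and non-planar, with $H=0$ and bounded $S$. If $N$ omits $q\ge3$ points, then*
$$1\le\frac2{q-2}+\frac{k_F}{\sqrt{q-2}}.\tag{5}$$

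*Proof.* Pass to the universal cover. Choose a biholomorphism $\Phi:(\mathbb S^2,\gamma)\to\mathbb C\cup\{\infty\}$ sending the omitted points to $w_1,\dots,w_{q-1},\infty$. Then $G=\Phi\circ N$ is a non-constant holomorphic function omitting $w_1,\dots,w_{q-1}$. By uniformization and Picard's theorem, $(\Sigma,g)$ is the unit disc with a metric $e^{2\omega}|dz|^2$.

Let $m(r)$ and $T(r)$ be the means of $\omega$ and $\frac12\log(1+|G|^2)$ over $|z|=r$. Put
$$A(r)=\frac1{4\pi}\int_{|z|<r}|K|\,d\mu,\qquad \ell(r)=\log\frac1{1-r}.$$
Below, $1/2\le r<1$ and constants do not depend on $r$.

*Step 1: relation between $A$ and $T$.* The push-forward by $\Phi$ of the round area form has total mass $4\pi$. It can therefore be written as $\Delta(\log(1+|w|^2)+\phi)$ times the Euclidean area form, with $\phi$ smooth on the Riemann sphere. Its pull-back by $G$ is $|K|\,d\mu$. Jensen's formula gives
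$$\int_0^r\frac{A(s)}s\,ds=T(r)+O(1).\tag{6}$$

*Step 2: the classical upper bound for $T$.* For $0<\sigma<1$ let
$$\varrho(w)=(1+|w|^2)^{\sigma q/2-1}\prod_{j<q}|w-w_j|^{-\sigma}.$$
In a local coordinate $\zeta$ at any of the $q$ punctures, the metric $\varrho|dw|$ has density comparable to $|\zeta|^{-\sigma}$. The hyperbolic metric of the punctured sphere has density comparable to $(|\zeta|\log(1/|\zeta|))^{-1}$. So $\varrho|dw|$ is at most a multiple of the hyperbolic metric, and the Schwarz–Pick lemma gives
$$\varrho(G)|G'|\le \frac{C_\sigma}{1-|z|}.\tag{7}$$

Take logarithms and average over $|z|=r$. The functions $\log|G-w_j|$ are harmonic, and the mean of $\log|G'|$ is finite and non-decreasing in $r$. Hence $(\sigma q-2)T(r)\le\ell(r)+C_\sigma$. Letting $r\to1$ and then $\sigma\to1$ gives
$$\limsup_{r\to1}\frac{T(r)}{\ell(r)}\le\frac1{q-2}.\tag{8}$$
Since $\varrho(w)\ge c(1+|w|^2)^{-1}$ for some $c>0$, inequality (7) also gives
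$$(1-r)A(r)\le C.\tag{9}$$

*Step 3: a lower bound for $T$.* The metric $g$ is complete, and $K_g$ is bounded by (F2). By (F3),
$$m(r)\ge\ell(r)-C.\tag{10}$$
On the other hand, (4) gives
$$2\pi r\,m'(r)=-\int_{|z|<r}K_g\,d\mu_g=4\pi A(r)-\int_{|z|=r}\alpha.$$
The form $|\alpha|_g^2\,d\mu_g$ is conformally invariant. So the square of the Euclidean norm of $\alpha$ has integral at most $2\pi k_F^2A'(r)$ over the circle $|z|=r$. By Cauchy–Schwarz,
$$m'(r)\le\frac{2A(r)}r+k_F\sqrt{\frac{A'(r)}r}.\tag{11}$$
Another application of Cauchy–Schwarz gives
$$\left(\int_{1/2}^r\sqrt{\frac{A'(s)}s}\,ds\right)^2\le\int_{1/2}^r(1-s)A'(s)\,ds\int_{1/2}^r\frac{ds}{s(1-s)}\le(T(r)+C)\,\ell(r).$$
In the last step we integrated by parts and used (6) and (9).

Integrating (11) and using (6) and (10), we obtain
$$\ell(r)\le2T(r)+k_F\sqrt{(T(r)+C)\ell(r)}+C.$$
Divide by $\ell(r)$ and apply (8). ∎

Inequality (5) implies $q-2\le2+\frac12(k_F^2+q-2)$, that is, $q\le6+k_F^2$. If $k_F<1/\sqrt3$, it implies $q\le4$. Define $q_F=4$ when $k_F<1/\sqrt3$, and $q_F=\lfloor6+k_F^2\rfloor$ otherwise.

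### The curvature estimate

We use the standard blow-up argument, as in [GMT, Theorem 2.3]. If (1) fails, there are CAMC surfaces $\Sigma_k$ whose Gauss maps omit $P$, and compact balls $\overline B(x_k,R_k)$, with
$$|S_k|(x_k)>k\left(|H_k|+1/R_k\right).$$
Let $y_k$ maximize $|S_k|\,(R_k-d(x_k,\cdot))$ on this ball. Put $M_k=|S_k|(y_k)$ and $r_k=\frac12(R_k-d(x_k,y_k))$. Then
$$M_kr_k>k/2,\qquad |H_k|/M_k<1/k,\qquad |S_k|\le2M_k\ \text{ on }\overline B(y_k,r_k).$$
Dilate by $M_k$ and apply (F2) at $y_k$. The limit is complete, with $H=0$, $|S|\le2$ and $|S|(o)=1$.

The Gauss map of the limit is non-constant and holomorphic in the above sense, so it has non-zero local degree at every point. If it took a value in $P$, so would the Gauss map of $\Sigma_k$ for large $k$. Hence it omits $q_F+1$ points, contradicting Proposition 2. This proves (1).

For a complete surface whose Gauss map omits $P$, let $R\to\infty$ to obtain $|S|\le C|H|$. If $H=0$, the surface is a plane. ∎

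## 4. Nodal domains of the Gauss map

In this section $\Sigma$ is a complete CAMC surface with $H\neq0$ and bounded $S$.

We first show that the surface is almost cylindrical near *every* point of a nodal domain on which the corresponding function is small.

**Lemma 3.** *Let $b_k\to b\ne0$ in $\mathbb R^3$. Let $\Omega_k$ be a component of $\{N_{b_k}>0\}$, and suppose that $\sup_{\Omega_k}N_{b_k}\to0$. Then for all $x_k\in\Omega_k$ and all $R>0$,*
$$\sup_{B(x_k,R)}\big(|N_b|+|\nabla N_b|\big)\to0.$$

*Proof.* Put $f_k=N_{b_k}$. By (F2), $|\nabla^2f_k|\le M$ for some $M>0$ independent of $k$.

Take $y\in\Omega_k$ with $\nabla f_k(y)\neq0$, and follow the geodesic in the direction of $\nabla f_k(y)$ for length $|\nabla f_k(y)|/M$. Along this geodesic $f_k$ is non-decreasing, so the geodesic stays in $\Omega_k$. The total increase of $f_k$ is at least $|\nabla f_k(y)|^2/(2M)$. Hence
$$\sup_{\Omega_k}|\nabla f_k|^2\le2M\sup_{\Omega_k}f_k\to0.\tag{12}$$

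Choose $r_0>0$ with $r_0\sup|S|<1$. Then $w=\langle N,N(x_k)\rangle$ is positive on $\overline B(x_k,r_0)$. This ball is not all of $\Sigma$, since a closed surface has a normal orthogonal to any given vector.

Suppose that $\Omega_k\subset B(x_k,r_0)$. By (2), the quotient $f_k/w$ solves $\operatorname{div}(w^2\Psi\nabla(f_k/w))=0$ in $\Omega_k$. It is positive there and vanishes on the non-empty boundary, contradicting the maximum principle. Thus, for each $r\in[0,r_0)$, the connected set $\Omega_k$ contains a point at distance $r$ from $x_k$.

Let $(\Sigma_\infty,o)$ be any subsequential limit of $(\Sigma,x_k)$. By the hypothesis and (12), $N_b$ and $\nabla N_b$ have a common zero on $\Sigma_\infty$ at each distance $r\in[0,r_0)$ from $o$. These zeros are not isolated, so $N_b\equiv0$ on $\Sigma_\infty$ by (F1). Since this holds for every subsequential limit, the lemma follows. ∎

**Proposition 4.** *Suppose $\Sigma$ is not a cylinder. Let $a,b$ be linearly independent, and let $U$ be a component of $\{N_a>0\}$. Then $N_b$ takes both signs on $U$.*

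*Proof.* Otherwise we may assume $N_b\ge0$ on $U$. Replace $b$ by $b-(\inf_UN_b/N_a)\,a$ and normalize. With $u=N_a$ and $v=N_b$, we then have
$$|b|=1,\qquad \inf_U\,v/u=0.$$

*Step 1: an almost cylindrical subdomain.* For $\varepsilon>0$, the function $f_\varepsilon=\varepsilon u-v=N_{\varepsilon a-b}$ is positive somewhere in $U$ and non-positive on $\partial U$. So some component $\Omega_\varepsilon$ of $\{f_\varepsilon>0\}$ lies in $U$. On it, $0<f_\varepsilon\le\varepsilon|a|$.

Put $l=4\pi\Lambda/|H|$, and let $\delta\in(0,1/2)$ be a small constant, chosen below. By Lemma 3 we can fix $\varepsilon$ so that
$$|v|+|\nabla v|\le\delta\quad\text{on }W=\{x\in\Sigma:d(x,\Omega_\varepsilon)<l+1\}.$$
Write $\Omega=\Omega_\varepsilon$ and $f=f_\varepsilon$.

*Step 2: $\Omega$ has at most linear area growth.* Let $t=\langle X,b\rangle$. On $W$ we have $|\nabla t|=\sqrt{1-v^2}\ge1/2$. Define the orthonormal frame
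$$e=\frac{\nabla t}{|\nabla t|},\qquad \tau=N\times e=\frac{N\times b}{|\nabla t|}.$$
The integral curves of $\tau$ are the level curves of $t$, parametrized by arclength. In what follows, the constants in $O(\delta)$ depend only on $F$, $a$ and $\sup|S|$.

Since $S\nabla t=-\nabla v$, we have $Se=O(\delta)$. With $\kappa=\langle S\tau,\tau\rangle$, the symmetry of $S$ gives
$$S\tau=\kappa\tau+O(\delta),\qquad H=\kappa\langle\Psi\tau,\tau\rangle+O(\delta).$$
In particular, $|\kappa|\ge|H|/\Lambda-O(\delta)$.

Choose a positive orthonormal basis $(e_1,e_2,b)$ of $\mathbb R^3$ with $a=a_1e_1+a_3b$ and $a_1>0$. Along an integral curve of $\tau$ in $W$, write
$$N=\sqrt{1-v^2}\,(\cos\theta\,e_1+\sin\theta\,e_2)+vb.$$
From $N'=-S\tau$ we obtain
$$\theta'=\kappa+O(\delta),\qquad u=a_1\cos\theta+O(\delta),\qquad u'=-a_1\kappa\sin\theta+O(\delta).$$
Choose $\delta$ so small that the following hold in $W$:

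- $|\theta'|\ge|H|/(2\Lambda)$;
- $u<0$ wherever $\cos\theta=-1$;
- $du(\tau)\ne0$ wherever $u=0$.

The forward integral curve of length $l$ from a point $x\in\Omega$ stays in $W$, and $\theta$ changes along it by at least $2\pi$. Since $u(x)>0$, there is a first zero $p(x)$ of $u$ on this curve. The curve crosses $\{u=0\}$ transversally, so $p$ is continuous on $\Omega$.

The set $\{u=0\}\cap W$ is an embedded one-dimensional manifold transverse to $\tau$. The restriction of $t$ to it has no critical points, and so is injective on each component. Since $\Omega$ is connected, $p(\Omega)$ lies in a single component.

Now $t\circ p=t$. Hence all points of a level set $\Omega\cap\{t=s\}$ have the same image under $p$. They lie on a single integral curve of $\tau$ of length at most $l$ ending at that image. Fix $x_0\in\Sigma$. Since $|t-t(x_0)|\le d(x_0,\cdot)$, the coarea formula gives
$$\operatorname{Area}\big(\Omega\cap B(x_0,\rho)\big)\le4l\rho\qquad\text{for all }\rho>0.\tag{13}$$

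*Step 3: $f/u$ is constant.* We use the Liouville argument for quotients of solutions of Berestycki, Caffarelli and Nirenberg [BCN], with a truncation to handle $\partial\Omega$.

Let $Q(\psi)=\int_\Sigma(|\nabla\psi|_\Psi^2-V\psi^2)$. If $\psi$ is Lipschitz with compact support in $U$, testing $Lu=0$ with $\psi^2/u$ gives
$$Q(\psi)=\int_Uu^2\,|\nabla(\psi/u)|_\Psi^2.$$
Let $\varphi$ be Lipschitz with compact support in $\Sigma$. For $s>0$, let $f^{s}=(f-s)_+$ on $\Omega$ and $f^s=0$ elsewhere. Then $\varphi f^s$ is Lipschitz with compact support in $\Omega$. Testing $Lf=0$ with $\varphi^2f^s$ gives
$$Q(\varphi f^s)=\int_\Omega(f^s)^2|\nabla\varphi|_\Psi^2+s\int_\Omega V\varphi^2f^s.$$
Combine the two identities and let $s\to0$. By Fatou's lemma,
$$\int_\Omega u^2\,|\nabla(\varphi f/u)|_\Psi^2\le\int_\Omega f^2\,|\nabla\varphi|_\Psi^2.$$

Take $\varphi=1$ on $B(x_0,\rho)$ and $\varphi=0$ outside $B(x_0,2\rho)$, with $|\nabla\varphi|\le1/\rho$. Since $f$ is bounded, (13) shows that the right side is $O(1/\rho)$. Letting $\rho\to\infty$, we see that $f/u=\varepsilon-v/u$ is constant on $\Omega$.

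So $N_{b-ca}$ vanishes on $\Omega$ for some $c\in\mathbb R$, and by (F1) it vanishes on $\Sigma$. Since $b-ca\ne0$, the surface is a cylinder, a contradiction. ∎

**Lemma 5.** *If $\Sigma$ is not a cylinder, every open hemisphere $\mathbb S^2_c$ contains an interior point of $N(\Sigma)$.*

*Proof.* Take $a$ independent of $c$. Since $N_a\not\equiv0$, after changing the sign of $a$ the set $\{N_a>0\}$ is non-empty. By Proposition 4, $\{N_c>0\}$ is then non-empty. It suffices to show that $K$ cannot vanish on a non-empty open set.

Suppose it does. Since $H\ne0$, $dN$ has rank one there. Locally $N=n\circ s$, where $n$ is a unit speed spherical curve and $\nabla s\ne0$. Equation (2) becomes
$$|\nabla s|_\Psi^2\,n''+\operatorname{div}(\Psi\nabla s)\,n'+Vn=0.$$
So $n$ has zero geodesic curvature, and some $N_b$ vanishes on an open set. By (F1), $\Sigma$ is a cylinder, a contradiction. ∎

## 5. Proof of Theorem A and the corollaries

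Let $\Sigma$ be as in Theorem A. Put $Z=N(\Sigma)$ and $E=\mathbb S^2\setminus Z$. If $E$ is finite there is nothing to prove. Otherwise $S$ is bounded by Theorem B, so Section 4 applies.

### Barriers

Consider triples $(D,a,c)$ with the following properties: $c\in\mathbb S^2$; $D$ is an open spherical disc with centre $z$ and $\overline D\subset\mathbb S^2_c$; and $a$ is a unit vector orthogonal to $z$. The set
$$J=a^\perp\cap\overline{\mathbb S^2_c}$$
is a closed half great circle through $z$, and $J\setminus D$ has two components.

A *barrier* for $(D,a,c)$ is a path in $Z$ with both endpoints in $\mathbb S^2_{-c}$ that is a concatenation of three paths
$$\beta_-\subset\mathbb S^2_{-a},\qquad\beta_0\subset D,\qquad\beta_+\subset\mathbb S^2_a.$$

**Lemma 6.**

1. *If $z\in Z$, a barrier for $(D,a,c)$ exists.*
2. *A connected subset of $\overline{\mathbb S^2_c}$ disjoint from such a barrier cannot meet both components of $J\setminus D$.*

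*Proof.* (1) Let $N(x)=z$, and choose a connected open neighbourhood $O$ of $x$ with $N(O)\subset D$. Since $N_a(x)=0$, (F1) gives points $x_\pm\in O$ with $\pm N_a(x_\pm)>0$.

The vectors $a$ and $c$ are independent. By Proposition 4, $x_\pm$ can be joined within $\{\pm N_a>0\}$ to a point where $N_c<0$. Join $x_-$ to $x_+$ in $O$, and take the images of these three paths under $N$.

(2) Close the barrier by an arc in $\mathbb S^2_{-c}$. The resulting loop $\Gamma$ is still disjoint from the connected set. Suppose that this set contains points $p,q$ in different components of $J\setminus D$.

Then $p$ and $q$ lie in the same component of the open set $\mathbb S^2\setminus\Gamma$, so they are joined by a simple polygonal arc missing $\Gamma$. The complement of this arc is simply connected. Hence $\Gamma$ is null-homotopic in $\mathbb S^2\setminus\{p,q\}$.

Now deform $\beta_0$ within $D$ to the geodesic segment with the same endpoints. This homotopy avoids $p$ and $q$. The paths $\beta_\pm$ and the closing arc miss $J$. So the new loop meets the subarc of $J$ from $p$ to $q$ exactly once, transversally. Such a loop is not null-homotopic in $\mathbb S^2\setminus\{p,q\}$, a contradiction. ∎

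**Lemma 7.** *There is a compact set $Y\subset Z$ such that every component of $\mathbb S^2\setminus Y$ lies in an open hemisphere.*

*Proof.* *Step 1: construction of $Y$.* Fix $c_0\in\mathbb S^2$. By Lemma 5 there is a disc $D$, with centre $z$, such that $\overline D\subset Z\cap\mathbb S^2_{c_0}$.

For each unit vector $a_0\perp z$ there is a barrier for $(D,a_0,c_0)$. By compactness of its three pieces, it is also a barrier for $(D,a,c)$ whenever $a\perp z$ and $(a,c)$ is close to $(a_0,c_0)$. The unit circle of $z^\perp$ is compact. So finitely many barriers serve for all unit vectors $a\perp z$ and all $c$ in a neighbourhood of $c_0$.

Cover $\mathbb S^2$ by finitely many such neighbourhoods, and let $Y$ be the union of the corresponding closed discs and barriers. Then, for every $c\in\mathbb S^2$, the set $Y$ contains a disc $\overline D\subset\mathbb S^2_c$ and a barrier for every triple $(D,a,c)$.

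*Step 2: a compact connected set $\mathcal K\subset\mathbb S^2\setminus Y$ lying in a closed hemisphere lies in an open hemisphere.* Suppose $\mathcal K\subset\overline{\mathbb S^2_c}$. Take the disc $D$ given by Step 1, with centre $z$. Then $z\notin\mathcal K$ because $z\in Y$, and $-z\notin\mathcal K$ because $-z\in\mathbb S^2_{-c}$. So we can project $\mathcal K$ along meridians to the equator $z^\perp\cap\mathbb S^2$.

Two points of $\mathcal K$ with antipodal projections would lie on one great circle $a^\perp\cap\mathbb S^2$ through $z$, in different components of $J\setminus D$. Lemma 6 excludes this. The projection of $\mathcal K$ is therefore a point or a closed arc of length less than $\pi$. If $e$ is its midpoint, then $\mathcal K\subset\mathbb S^2_e$.

*Step 3: conclusion.* Let $\mathcal D$ be a component of $\mathbb S^2\setminus Y$, and let $\sigma:[0,1]\to\mathcal D$ be a path. Consider the set of $s$ for which $\sigma([0,s])$ lies in an open hemisphere. This set contains $0$ and is open. It is also closed: at a limit value $s$, the set $\sigma([0,s])$ lies in a closed hemisphere, and Step 2 applies. Hence the whole path lies in an open hemisphere.

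Since $\mathcal D$ is path-connected, each of its finite subsets lies in an open hemisphere. So the compact sets $\{c\in\mathbb S^2:\langle n,c\rangle\ge0\}$, for $n\in\mathcal D$, have the finite intersection property. Thus $\mathcal D$ lies in a closed hemisphere. Being open, it lies in the interior of that hemisphere. ∎

### Proof of Theorem A

Let $\mathcal C$ be a connected component of $E$. It is a connected subset of $\mathbb S^2\setminus Y$, so by Lemma 7 it lies in some $\mathbb S^2_c$.

*Convexity.* Let $p,q\in\mathcal C$ be distinct, and suppose that a point $z$ of the shorter arc between them belongs to $Z$. Choose a unit vector $a$ orthogonal to $p$ and $q$. Choose a disc $D$ centred at $z$ with $\overline D\subset\mathbb S^2_c\setminus\{p,q\}$.

By Lemma 6(1) there is a barrier for $(D,a,c)$. It lies in $Z$, so it misses $\mathcal C$. But $p$ and $q$ lie in different components of $J\setminus D$, contradicting Lemma 6(2). So the arc lies in $E$, and hence in $\mathcal C$.

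*The closure.* The cone $\widehat{\mathcal C}=\{sn:s>0,\ n\in\mathcal C\}$ is convex. If its closure contains no line, some linear functional is positive on all non-zero points of the closure. Then $\overline{\mathcal C}$ lies in an open hemisphere, as required.

Suppose instead that the closure contains a line. Its relative interior is then invariant under translations along that line. This relative interior equals that of $\widehat{\mathcal C}$, so $\widehat{\mathcal C}$ contains an affine line, which misses the origin. Projecting this line radially, we find that $E$ contains an open half great circle
$$\{n\in\mathbb S^2:\langle n,a\rangle>0,\ \langle n,b\rangle=0\},$$
with $a,b$ orthonormal. Thus $N_b$ has no zero on $\{N_a>0\}$, which is non-empty by Lemma 5. This contradicts Proposition 4. ∎

### Proof of Corollary C

Suppose $\overline{\mathcal K}$ meets every great circle. Then $\mathcal K$ is connected and has more than one point, so it is infinite.

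If $H=0$, Theorem B shows that $\Sigma$ is a plane. If $H\ne0$ and $\Sigma$ is not a cylinder, Theorem A puts $\overline{\mathcal K}$ in an open hemisphere, whose boundary circle it then misses. This proves (2).

The Gauss image of a cylinder is a great circle, so (1) follows from (2). ∎

### Proof of Corollary D

The statement is clear for cylinders, so assume that $\Sigma$ is not one. The complement of the open set is a union of at most two compact connected subsets of $E$. If it is empty or lies in a single component of $E$, it lies in an open hemisphere by Theorem A, and we are done.

Otherwise the complement is $\mathcal K_1\cup\mathcal K_2$, where $\mathcal K_i\subset\mathcal C_i$ for distinct components $\mathcal C_1,\mathcal C_2$ of $E$. By Theorem A, the cones $\widehat{\mathcal C}_1$ and $\widehat{\mathcal C}_2$ are convex. They are disjoint and do not contain $0$. Hence $0$ is not in the convex hull of the compact set $\mathcal K_1\cup(-\mathcal K_2)$.

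There is therefore a vector $c$ with $\mathcal K_1\subset\mathbb S^2_c$ and $\mathcal K_2\subset\mathbb S^2_{-c}$. The great circle $c^\perp\cap\mathbb S^2$ lies in the given open set. ∎

## References

[BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 25 (1997), 69–94.

[Be] L. Bers, Local behavior of solutions of general linear elliptic equations, *Comm. Pure Appl. Math.* 8 (1955), 473–496.

[FGM] I. Fernández, J. A. Gálvez, P. Mira, Quasiconformal Gauss maps and the Bernstein problem for Weingarten multigraphs, arXiv:2004.08275.

[Fu] H. Fujimoto, On the number of exceptional values of the Gauss maps of minimal surfaces, *J. Math. Soc. Japan* 40 (1988), 235–247.

[GMT] J. A. Gálvez, P. Mira, M. P. Tassi, Complete surfaces of constant anisotropic mean curvature, *Adv. Math.* 428 (2023), 109137. Numbering refers to arXiv:1912.01941.

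[HOS] D. Hoffman, R. Osserman, R. Schoen, On the Gauss map of complete surfaces of constant mean curvature in $\mathbb R^3$ and $\mathbb R^4$, *Comment. Math. Helv.* 57 (1982), 519–531.

[HW] P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, *Amer. J. Math.* 75 (1953), 449–476.

[J] H. Jenkins, On two-dimensional variational problems in parametric form, *Arch. Rational Mech. Anal.* 8 (1961), 181–206.

[JXY] J. Jost, Y. L. Xin, L. Yang, The regularity of harmonic maps into spheres and applications to Bernstein problems, arXiv:0912.0447.

[Se] W. Seaman, Helicoids of constant mean curvature and their Gauss maps, *Pacific J. Math.* 110 (1984), 387–396.

[X] F. Xavier, The Gauss map of a complete non-flat minimal surface cannot omit 7 points of the sphere, *Ann. of Math.* 113 (1981), 211–214.

[Y] S.-T. Yau, A general Schwarz lemma for Kähler manifolds, *Amer. J. Math.* 100 (1978), 197–203.
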